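\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\RP}{{\mathbb{RP}}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\MM}{{\mathbf M}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\tr}{{\rm Tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ch}{\operatorname{ch}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Low-rank recovery over the real field]{The minimal measurement number for low-rank recovery over the real field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine to leading order how many linear measurements are needed to recover every real $d\times d$ matrix of rank at most $r\le d/2$. It is known that $4r(d-r)$ measurements suffice, and Eldar, Needell and Plan conjectured that this number is optimal. The conjecture is true over $\C$ and false over $\R$, where the known general lower bounds lose up to a factor of two. We prove that at least $4r(d-r)-2r(6+\log_2(d/r))$ measurements are necessary. This follows from a $2$-adic form of the odd degree theorem: for even $d$, the number of measurements that can be saved exceeds the exponent of $2$ in the degree of the determinantal variety by at most two. We also show that real phase retrieval of rank $r$ requires $(2-o(1))r(d-r)$ measurements, uniformly in $r$, which matches the generic upper bound. Finally, for each fixed value of $d-2r$ and all large $d$, we prove that the conjecture holds if and only if the degree is odd.
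\end{abstract}
\maketitle

\section{Introduction}

\subsection{Problem Setup}

Given real $p\times q$ matrices $\A=(A_j)_{j=1}^N$, define
\[
 \MM_\A(Q)=\bigl(\tr(A_1^TQ),\dots,\tr(A_N^TQ)\bigr),\qquad Q\in\R^{p\times q}.
\]
The \emph{low-rank matrix recovery} problem is to reconstruct a matrix $Q$ of small rank from $\MM_\A(Q)$. We study the number of measurements that any reconstruction method must use, in two basic models.

\subsubsection{General matrices}
Let $1\le r\le\min(p,q)/2$. We write $\m(p,q;r)$ for the least $N$ such that some $\MM_\A$ is injective on the real $p\times q$ matrices of rank at most $r$, and we set $\m(d,r)=\m(d,d;r)$.

\subsubsection{Phase retrieval of rank $r$}
Let $1\le r\le d/2$. Here one recovers $X\in\R^{d\times r}$, up to a right orthogonal factor, from the quadratic measurements $\MM_\A(XX^T)$. We write $\m^+(d,r)$ for the least $N$ such that some $\MM_\A$ is injective on the real positive semidefinite $d\times d$ matrices of rank at most $r$. The case $r=1$ is the real generalized phase retrieval problem of Wang and Xu \cite{WX}.

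In both models the difference of two signals has rank at most $2r$. Counting the dimension of the variety of such differences shows that generic measurements succeed \cite{ENP}, \cite[Section 3]{WX}, and gives
\begin{equation}\label{eq:upper}
 \m(p,q;r)\le 2r(p+q-2r),\qquad \m^+(d,r)\le 2r(d-r)+r .
\end{equation}
For complex varieties the dimension count is also a lower bound \cite{WX}. For real varieties it can be very far from the truth. For instance, the single equation $x_0=0$ has no nonzero solution on the cone $x_0^2=x_1^2+\dots+x_n^2$. This leads to the following question.

\medskip
\noindent{\bf Minimality Question over $\R$:} \emph{By how much can well-chosen measurements improve on \eqref{eq:upper}? When can they improve on it at all?}

\subsection{Related Results}

\subsubsection{Real matrix recovery}
Eldar, Needell and Plan \cite{ENP} conjectured that $4r(d-r)$ is the minimal number for $d\times d$ matrices. Xu \cite{Xu} proved this over $\C$. Over $\R$ he proved it for $d=2^k+r$ and disproved it for $(d,r)=(4,1)$, where eleven measurements suffice. His example followed the one of Vinzant \cite{Vin} in phase retrieval. See \cite{XuSurvey} for a survey.

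The positive result rests on the \emph{odd degree theorem}: a real projective variety of odd degree has a real point on every real linear space of complementary dimension. The same principle is used in \cite{CEHV,FFL,FL}. It applies only to special pairs $(d,r)$. Passing to a submatrix of size $2^k+r$ gives a bound for other pairs, at the cost of a factor of up to two. We know of no earlier bound that determines the leading term of $\m(d,r)$ for general $d$, even for $r=1$.

\subsubsection{Topological lower bounds}
Heinosaari, Mazzarella and Wolf \cite{HMW} showed that complex phase retrieval needs $4d-O(\log d)$ measurements, using the non-embedding theorem of Mayer \cite{Mayer}. Kech, Vrana and Wolf \cite{KVW} treated Hermitian matrices of higher rank, using the work of Walgenbach \cite{Wal} on flag manifolds. These arguments come from complex $K$-theory.

Real projective spaces are different, because $K$-theory alone does not give the right leading term in general. Wang and Xu \cite{WX} proved $\m^+(d,1)\ge 2d-O(\log d)$ from the theorem of Davis \cite{Davis}, which builds on work of Astey \cite{Astey} and uses a cohomology theory of height two. Recent progress on minimal measurement numbers, such as \cite{HK,Li}, concerns complex phase retrieval and leaves the real low-rank question open.

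\subsection{Our Contribution}

We show that both bounds in \eqref{eq:upper} are asymptotically exact, for all ranks at once. Let $v(n)$ be the exponent of $2$ in $n$. Let $\delta(p,q;k)$ be the degree of the variety of complex $p\times q$ matrices of rank at most $k$.

In Section 2 we turn injectivity into an identity of vector bundles and record an integrality lemma. In Section 3 we prove that for even $p$ and $q$,
\[
 \m(p,q;r)\ \ge\ 2r(p+q-2r)-v\bigl(\delta(p,q;2r)\bigr)-2 .
\]
Thus the odd degree theorem has a quantitative form, in which each factor $2$ of the degree permits at most one more saved measurement. It follows that for all $1\le r\le d/2$,
\[
 4r(d-r)-2r\bigl(6+\log_2(d/r)\bigr)\ \le\ \m(d,r)\ \le\ 4r(d-r).
\]
So the conjecture of \cite{ENP} holds over $\R$ up to a relative error $O((\log d)/d)$. The main observation is that a real subspace of dimension $2r$ is the real part of a complex isotropic subspace of dimension $r$. This makes $K$-theory effective, and the resulting index is a determinant that counts plane partitions. The use of spinor bundles to obtain such bounds is due to Mayer \cite{Mayer}, and Walgenbach \cite{Wal} developed it for homogeneous spaces.

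In Section 4 we prove that $\m^+(d,r)=(2-o(1))r(d-r)$ as $d\to\infty$, uniformly in $r$. For even $r$ the argument is that of Section 3 and is close in spirit to \cite{Wal}. For odd $r$ one real line is left over, and we use Morava $E$-theory of height two, following the idea of \cite{Astey,Davis}.

In Section 5 we construct measurements that beat the dimension count. For each fixed $c=d-2r$ and all large $d$, we prove that $\m(d,r)=4r(d-r)$ if and only if $\delta(d,d;2r)$ is odd. This gives infinitely many counterexamples to the conjecture for every $c\ge2$.

We do not determine $\m(d,r)$ exactly in general. In particular, we do not know whether the parity criterion holds for fixed $r$ and large $d$.

\section{Vector Bundle Formulations and an Integrality Lemma}

A map $\MM_\A$ is injective on matrices of rank at most $r$ if and only if its kernel contains no nonzero matrix of rank at most $2r$. We use this condition, and its analogue for phase retrieval, in families.

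\begin{lem}\label{lem:bundle}
Let $U$ be a manifold.
\begin{itemize}
\item[\rm(1)] Let $N\ge\m(p,q;r)$, and let $S\subset U\times\R^p$ be a subbundle of rank $2r$. Then there is a real vector bundle $\NN$ on $U$ with $\NN\oplus S^{\oplus q}\cong\R^N$.
\item[\rm(2)] Let $N\ge\m^+(d,r)$, and let $S\subset U\times\R^d$ be a subbundle of rank $r$. Then there is a real vector bundle $\NN$ on $U$ with $\NN\oplus S^{\oplus d}\cong\R^N\oplus\Lambda^2S$.
\end{itemize}
\end{lem}

\begin{proof}
(1) The matrices with all columns in $S$ form the bundle $S^{\oplus q}$. They have rank at most $2r$, so $\MM_\A$ embeds this bundle in $\R^N$. Let $\NN$ be its orthogonal complement.

(2) Symmetrization maps $S\otimes\R^d$, with kernel $\Lambda^2S$, onto the bundle of matrices $XY^T+YX^T$. Here $X,Y\in\R^{d\times r}$, and the columns of $X$ lie in $S$. Since
\[
 2(XY^T+YX^T)=(X+Y)(X+Y)^T-(X-Y)(X-Y)^T,
\]
the map $\MM_\A$ embeds this bundle in $\R^N$. Again let $\NN$ be the complement.
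\end{proof}

Let $p$ be even and $2k\le p$. Write $z\cdot z'$ for the standard bilinear form on $\C^p$, and define
\[
 B_{k,p}=\bigl\{([z_1],\dots,[z_k])\in(\CP^{p-1})^k:\ z_a\cdot z_b=0\ (a\le b),\ \ z_a\cdot\bar z_b=0\ (a<b)\bigr\}.
\]
The equations say that the real and imaginary parts of the unit vectors $z_a$ are mutually orthogonal and have equal lengths. They are transverse, and $B_{k,p}$ is a quotient of a real Stiefel manifold by a torus. Let $L_a$ be the tautological line bundles and $x_a=c_1(L_a^*)$. Taking real parts identifies $L_1\oplus\dots\oplus L_k$ with a real subbundle $S\subset B_{k,p}\times\R^p$ of rank $2k$.

For a real bundle $V$ with Pontryagin roots $\pm y_i$, put $C(V)=\prod_i\cosh(y_i/2)$. This class is stable and multiplicative. If $V$ is spin and has rank $2l$ or $2l+1$, its full complex spinor bundle has Chern character $2^lC(V)$. We abbreviate
\[
 \sigma=2\sinh(x/2),\qquad \kappa=2\cosh(x/2),
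\]
and we write $\sigma_a,\kappa_a$ when $x=x_a$. All residues are taken at the origin.

\begin{lem}\label{lem:int}
Let $\NN$ be a spin bundle of rank $2l$ or $2l+1$ on $B_{k,p}$, and suppose that $C(\NN)$ is a power series $\phi(x_1,\dots,x_k)$. Then for all integers $t_1,\dots,t_k$,
\[
 2^l\,\Res\ \phi\cdot\prod_{a<b}(\sigma_a^2-\sigma_b^2)\prod_{a=1}^k\sigma_a^{1-p}\kappa_a\,e^{t_ax_a}\,dx_a\ \in\ \Z .
\]
\end{lem}

\begin{proof}
The normal bundle of $B_{k,p}$ in $(\CP^{p-1})^k$ is a sum of complex line bundles with first Chern classes $x_a+x_b$ $(a\le b)$ and $x_a-x_b$ $(a<b)$. Their sum is divisible by $2$ and $p$ is even, so $B_{k,p}$ is spin. By the integrality theorem \cite{AH}, $\int\hat A(B_{k,p})\ch(F)$ is an integer for every complex bundle $F$. Take for $F$ the spinor bundle of $\NN$ tensored with $\bigotimes_a(L_a^*)^{t_a}$.

We evaluate the integral on $(\CP^{p-1})^k$. Each factor $\CP^{p-1}$ contributes $\Res\sigma_a^{-p}dx_a$, and a normal line bundle with Chern class $y$ contributes $2\sinh(y/2)$. Finally, $2\sinh x_a=\sigma_a\kappa_a$ and
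\[
 4\sinh\frac{x_a+x_b}2\,\sinh\frac{x_a-x_b}2=2\cosh x_a-2\cosh x_b=\sigma_a^2-\sigma_b^2 . \qedhere
\]
\end{proof}

\section{Minimal Measurements for Real Matrix Recovery}

Let $P(a,b,c)$ be the number of plane partitions in an $a\times b\times c$ box. It is symmetric in its arguments. With $H(n)=\prod_{t<n}t!$, MacMahon's formula reads
\begin{equation}\label{eq:mac}
 P(a,b,c)=\prod_{i=1}^a\prod_{j=1}^c\frac{b+i+j-1}{i+j-1}
 =\frac{H(a)H(b)H(c)H(a+b+c)}{H(a+b)H(b+c)H(a+c)} ;
\end{equation}
see \cite[Section 7.21]{Stanley}. By \cite[Example 19.10]{Harris},
\[
 \delta(p,q;k)=P(p-k,q-k,k).
\]
Let $\alpha(t)$ be the number of ones in the binary expansion of $t$, so that $v(t!)=t-\alpha(t)$.

\begin{lem}\label{lem:val}
For $a,b\ge0$ and $c\ge1$,
\[
 v\bigl(P(2a,2b,2c)\bigr)=2\,v\bigl(P(a,b,c)\bigr),\qquad
 v\bigl(P(a,b,c)\bigr)\le c\Bigl(3+\log_2\frac{a+b+c}{c}\Bigr).
\]
\end{lem}

\begin{proof}
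Put $T(n)=\sum_{t<n}\alpha(t)$. Then $v(H(n))=\binom n2-T(n)$ and $T(2n)=2T(n)+n$. The signed sum over the seven arguments of $H$ in \eqref{eq:mac} annihilates both $n$ and $n^2$. This proves the equality.

For the inequality, fix a power of two $u\ge2$. In the double product in \eqref{eq:mac}, compare the number of numerators divisible by $u$ with the number of such denominators. For each $j$ the two counts differ by at most one. Over any $u$ consecutive values of $j$ they agree. So the total difference is at most $\min(c,u)$, and it is zero if $u\ge a+b+c$. The powers $u\le c$ contribute less than $2c$ in all. At most $1+\log_2((a+b+c)/c)$ other powers contribute.
\end{proof}

\begin{theo}\label{th:main}
Let $p,q$ be even and $1\le r\le\min(p,q)/2$. Then
\[
 \m(p,q;r)\ \ge\ 2r(p+q-2r)-v\bigl(\delta(p,q;2r)\bigr)-2 .
\]
\end{theo}

\begin{proof}
Let $N=\m(p,q;r)$, and apply Lemma \ref{lem:bundle}(1) to the bundle $S$ on $B_{r,p}$. The bundle $\NN$ has rank $N-2rq$, and it is spin because $q$ is even. Its spinor bundle has Chern character
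\[
 2^{\lfloor N/2\rfloor-rq}\prod_a\cosh(x_a/2)^{-q}=2^{\lfloor N/2\rfloor}\prod_a\kappa_a^{-q}.
\]
Use Lemma \ref{lem:int} with $(t_1,\dots,t_r)=(0,1,\dots,r-1)$, and expand the Vandermonde determinant. We find that $2^{\lfloor N/2\rfloor}D$ is an integer, where
\[
 D=\det\Bigl(\Res\ \sigma^{2j+1-p}\kappa^{1-q}e^{ix}\,dx\Bigr)_{0\le i,j<r}.
\]
The factor $\sigma^{2j+1-p}\kappa^{1-q}$ is odd in $x$, so we may replace $e^{ix}$ by $\cosh(ix)$. For $i\ge1$, the function $2\cosh(ix)$ is a monic polynomial of degree $i$ in $\sigma^2$. Row operations therefore replace $\cosh(ix)$ by $\sigma^{2i}$ and produce the factor $2^{1-r}$. Since $\kappa\,dx=2\,d\sigma$ and $\kappa^2=4+\sigma^2$, we obtain
\[
 D=2\det\Bigl(\Res\ \sigma^{2i+2j+1-p}(4+\sigma^2)^{-q/2}\,d\sigma\Bigr)_{0\le i,j<r}.
\]

Let $h_n=\binom{q/2+n-1}{n}$ for $n\ge0$, and let $h_n=0$ for $n<0$. The $(i,j)$ entry of the last matrix is $2^{-q}(-1/4)^nh_n$, with $n=p/2-1-i-j$. Along any permutation these indices $n$ add up to $r(p/2-r)$. After reversing the columns, we get
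\[
 D=\pm\,2^{\,1-r(p+q-2r)}\det\bigl(h_{p/2-r-i+j}\bigr)_{0\le i,j<r}.
\]
By the Jacobi--Trudi identity, this determinant counts the semistandard tableaux with $r$ rows of length $p/2-r$ and entries at most $q/2$. Their number is $P=P(p/2-r,\,q/2-r,\,r)$, which is nonzero. Hence
\[
 \lfloor N/2\rfloor\ \ge\ r(p+q-2r)-1-v(P).
\]
By Lemma \ref{lem:val}, $2v(P)=v(\delta(p,q;2r))$, and the theorem follows.
\end{proof}

\begin{coro}\label{cor:main}
For all $1\le r\le d/2$,
\[
 4r(d-r)-2r\bigl(6+\log_2(d/r)\bigr)\ \le\ \m(d,r)\ \le\ 4r(d-r).
\]
In particular, $\m(d,r)\ge\bigl(1-(6+\log_2d)/d\bigr)\,4r(d-r)$.
\end{coro}

\begin{proof}
For even $d$, Theorem \ref{th:main} and Lemma \ref{lem:val} give
\[
 \m(d,r)\ge4r(d-r)-2-2r\bigl(3+\log_2(d/r)\bigr).
\]
For odd $d$, use $\m(d,r)\ge\m(d-1,r)$, which costs a further $4r$. The last assertion follows from $d-r\ge d/2$.
\end{proof}

\noindent{\bf Remark.} The term $v(\delta)$ in Theorem \ref{th:main} cannot be removed, and its coefficient cannot be lowered. Take $d=2r+2$. Then $v(\delta(d,d;2r))=2v(d)-2$, so the theorem gives $\m(d,r)\ge d^2-2v(d)-4$. The Radon--Hurwitz construction \cite{Shapiro} provides a space of dimension at least $2v(d)$ whose nonzero members are invertible. Using this space as the kernel gives $\m(d,r)\le d^2-2v(d)$.

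\section{Minimal Measurements for Real Phase Retrieval of Higher Rank}

We treat even and odd ranks separately and then combine the two bounds.

\begin{theo}\label{th:even}
If $r$ is even and $2\le r\le d/2$, then
\[
 \m^+(d,r)\ \ge\ 2r(d-r)-r\bigl(5+\log_2(d/r)\bigr).
\]
\end{theo}

\begin{proof}
Write $r=2k$. Suppose first that $d$ is even, and let $N=\m^+(d,r)$. On $B_{k,d}$ we have
\begin{equation}\label{eq:lambda}
 \Lambda^2S\cong\R^k\oplus\bigoplus_{a<b}\bigl(L_a\otimes L_b\oplus L_a\otimes\bar L_b\bigr).
\end{equation}
So the bundle $\NN$ of Lemma \ref{lem:bundle}(2) is spin, and it has rank $N+k-2kd+2k(k-1)$. Its spinor bundle has Chern character
\[
 2^{\lfloor(N+k)/2\rfloor}\prod_a\kappa_a^{-d}\prod_{a<b}(2\cosh x_a+2\cosh x_b).
\]
Put $s=\sigma\kappa=2\sinh x$. Then
\[
 (\sigma_a^2-\sigma_b^2)(2\cosh x_a+2\cosh x_b)=s_a^2-s_b^2 .
\]
Lemma \ref{lem:int}, with $(t_1,\dots,t_k)=(0,2,\dots,2k-2)$, shows that $2^{\lfloor(N+k)/2\rfloor}D$ is an integer, where
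\[
 D=\det\bigl(\Res\ s^{2j+1-d}\cosh(2ix)\,dx\bigr)_{0\le i,j<k}.
\]
For $i\ge1$, the function $2\cosh(2ix)$ is monic of degree $i$ in $s^2$. Moreover,
\[
 dx=\frac{ds}{\sqrt{4+s^2}}=\frac12\sum_{n\ge0}\Bigl(-\frac1{16}\Bigr)^n\binom{2n}{n}s^{2n}\,ds .
\]
We perform row operations as before and reverse both the rows and the columns. With $e=d/2-2k+1$, this gives
\[
 D=\pm\,2^{\,1-2k-2k(d-2k)}\,G,\qquad
 G=\det\left(\binom{2(e+i+j)}{e+i+j}\right)_{0\le i,j<k}.
\]

The numbers $\binom{2n}n$ are the moments of the measure $dy/(\pi\sqrt{y(4-y)})$ on $[0,4]$. So $G$ is a Selberg integral \cite{FW}, and
\[
 G=\prod_{j=0}^{k-1}\frac{4^{e+2j}\,j!\;\Gamma(e+j+\frac12)\,\Gamma(j+\frac12)}{\pi\,(e+k+j-1)!}.
\]
The number $\Gamma(j+\frac12)/\sqrt\pi$ is an odd integer divided by $2^j$. Together with $v(t!)=t-\alpha(t)$, this yields
\[
 v(G)=\sum_{j=0}^{k-1}\bigl(\alpha(d/2-k+j)-\alpha(j)\bigr).
\]
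The binary digit of weight $u$ contributes at most $\min(k,u)$ to this sum, and only the weights $u<d/2$ occur. Thus $v(G)\le k(3+\log_2(d/r))$. Integrality now gives
\[
 N\ \ge\ 4k(d-2k)+3k-2-2v(G)\ \ge\ 2r(d-r)-r\bigl(3+\log_2(d/r)\bigr).
\]
For odd $d$ we pass to $d-1$, which costs a further $2r$.
\end{proof}

For odd rank, let $E$ be Morava $E$-theory of height two at the prime $2$. Choose a complex orientation in degree zero, and let $F$ be its formal group law. We need the following standard facts \cite{Drinfeld,HKR}.

\begin{itemize}
\item The ring $E^0(\RP^\infty)=E^0[[w]]/([2](w))$ is a free $E^0$-module of finite rank, where $w$ is the Euler class of the complexified tautological line bundle. Likewise, $E^0(\RP^{2a})=E^0[[x]]/([2](x),x^{a+1})$.
\item The ring $E^0(\RP^\infty\times\RP^\infty)$ has a quotient $R$, Drinfeld's ring of level structures, which is a two-dimensional regular local ring of characteristic zero. Its residue field $K$ has characteristic two, and the Euler classes $x,w$ of the two factors generate its maximal ideal.
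\end{itemize}

\begin{theo}\label{th:odd}
For each fixed odd $r$, we have $\m^+(d,r)\ge(2r-o(1))\,d$ as $d\to\infty$.
\end{theo}

\begin{proof}
Write $r=2k+1$ and fix an integer $n\ge1$. For a large integer $s$, put
\[
 g=2^s,\quad u=2^{\lfloor s/2\rfloor},\quad d=2gn,\quad a=\frac d2-g+u-1,\quad b=d-g+u-1 .
\]
Choose $N\in\{\m^+(d,r),\,\m^+(d,r)+1\}$ so that $N'=(N+k)/2$ is an integer. We shall prove that for large $s$,
\begin{equation}\label{eq:goal}
 N'>rd-(k+1)g-u .
\end{equation}

\emph{Step 1: a divisibility relation.}
Let $X=\RP^{2a}\times(\CP^b)^k$. Since $2a<d$ and $b<d$, we can write its points as $([z_0],[z_1],\dots,[z_k])$ with $z_0\in\R^d$ and $z_i\in\C^d$. Let $\xi,L_1,\dots,L_k$ be the tautological bundles. The equations
\[
 z_0\cdot z_i=0,\qquad z_i\cdot z_j=0\ (i\le j),\qquad z_i\cdot\bar z_j=0\ (i<j),
\]
with $1\le i,j\le k$, form a section of a sum $W$ of complex line bundles. Its zero set is compact. It lies in the open set $U$ on which $z_0$ and the real and imaginary parts of $z_1,\dots,z_k$ are linearly independent.

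On $U$ these vectors span a bundle $S\cong\xi\oplus L_1\oplus\dots\oplus L_k$. As in \eqref{eq:lambda}, we have $\Lambda^2S\cong\R^k\oplus W'$, where $W'$ is the sum of the complex line bundles $\xi\otimes L_i$, $L_i\otimes L_j$ and $L_i\otimes\bar L_j$ $(i<j)$. Lemma \ref{lem:bundle}(2) gives
\[
 \NN\oplus S^{\oplus d}\cong\R^{2N'}\oplus W'\qquad\text{on } U .
\]
Tensor this identity with the tautological bundle $\lambda$ of $\RP^\infty$. Since $d$ is even, all terms other than $\NN\otimes\lambda$ are complex bundles. Thus $\NN\otimes\lambda$ inherits an $E$-orientation, and
\[
 e(\NN\otimes\lambda)\,D=w^{N'}e(W'\otimes\lambda),\qquad D=F(x,w)^{d/2}\prod_{i=1}^kF(x_i,w)^d ,
\]
where $x_i=e(L_i)$. Multiply by the Euler class of $W$ with supports in the zero set, and extend by zero. It follows that $D$ divides $w^{N'}\Psi$ in $E^0(X\times\RP^\infty)$, where $\Psi=e(W)\,e(W'\otimes\lambda)$. The same is then true in the quotient ring
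\[
 \mathcal R=R[[x_1,\dots,x_k]]/(x^{a+1},x_1^{b+1},\dots,x_k^{b+1}).
\]
Note that $\Psi$ comes from a nonzero element of the regular local ring $R[[x_1,\dots,x_k]]$, and this element depends only on $k$.

\emph{Step 2: a filtration.}
Filter $\mathcal R$ by the powers of its maximal ideal. The associated graded ring is
\[
 K[w,x,x_1,\dots,x_k]/(x^{a+1},x_1^{b+1},\dots,x_k^{b+1}),
\]
in which $w$ is not a zero divisor. So the filtration extends to $\mathcal R[1/w]$, with $w^{-1}$ of order $-1$. An element whose leading form contains a negative power of $w$ does not belong to $\mathcal R$. The element $D$ is invertible in $\mathcal R[1/w]$, and Step 1 says that $w^{N'}\Psi/D\in\mathcal R$.

Let $z$ be one of the nilpotent elements $x,x_1,\dots,x_k$. Then $F(z,w)/w$ is congruent to $1+z/w$ modulo terms of positive order. Since $2$ has positive order, $(F(z,w)/w)^u$ is congruent to $1+(z/w)^u$ in the same sense. For elements of nonnegative order, each further squaring improves such a congruence by at least one. Both $d/(2u)$ and $d/u$ are divisible by $g/u\ge2^{s/2}$. Therefore
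\[
 \frac{w^{rd/2}}{D}=\Pi+\eta,\qquad
 \Pi=\Bigl(1+\frac{x^u}{w^u}\Bigr)^{-d/(2u)}\prod_{i=1}^k\Bigl(1+\frac{x_i^u}{w^u}\Bigr)^{-d/u},
\]
where $\eta$ has order greater than $s/2$.

\emph{Step 3: the top term.}
In $\mathcal R[1/w]$, the series $\Pi$ is a polynomial in $x/w$ and the $x_i/w$ with integer coefficients. By the choice of $a$ and $b$, its top term is
\[
 \gamma\,\frac{\mu}{w^J},\qquad \mu=x^{d/2-g}\prod_ix_i^{d-g},\qquad J=\frac{rd}2-(k+1)g .
\]
All its other terms have degree at most $J-u$. With $M=g/u$, the coefficient is
\[
 \gamma=\binom{-nM}{(n-1)M}\binom{-2nM}{(2n-1)M}^{k}.
\]
For a power of two $M$, Kummer's theorem shows that $v\bigl(\binom{-AM}{BM}\bigr)$ is the number of carries in the binary addition of $B$ and $A-1$. Thus $v(\gamma)$ does not depend on $s$. Neither does the order $h$ of $\gamma\Psi$ in $R[[x_1,\dots,x_k]]$. Take $s$ so large that $h<s/2$ and $h<u$.

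Suppose that \eqref{eq:goal} fails, that is, $N'\le rd/2+J-u$. Then $w^{J-u}\Psi(\Pi+\eta)$ lies in $\mathcal R$. Every term of $\Pi$ except the top one contributes an element of $\mathcal R$. Hence
\[
 \gamma\Psi\mu\,w^{-u}+w^{J-u}\Psi\eta\ \in\ \mathcal R .
\]
The leading form of $\gamma\Psi$ has degree $h<u$. Its product with $\mu$ therefore has degree at most $a$ in $x$ and at most $b$ in each $x_i$, so this product is nonzero in the graded ring. Consequently the first summand has order $J-u+h$, and its leading form contains only negative powers of $w$. The second summand has order greater than $J-u+s/2$. This contradicts Step 2 and proves \eqref{eq:goal}.

Since $g=d/(2n)$, we obtain $\m^+(d,r)\ge2rd-(k+2)d/n-k-1$ for $d=2^{s+1}n$ and large $s$. Finally, fix $n_0$. Every large dimension can be rounded down to one of this form with $n_0\le n<2n_0$, with a relative loss of at most $1/n_0$. Since $\m^+(d,r)$ is nondecreasing in $d$, letting $n_0\to\infty$ completes the proof.
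\end{proof}

\begin{coro}\label{cor:psd}
As $d\to\infty$, uniformly in $1\le r\le d/2$,
\[
 \m^+(d,r)=(2-o(1))\,r(d-r).
\]
The same holds for the recovery of all real symmetric matrices of rank at most $r$.
\end{coro}

\begin{proof}
The upper bound in \eqref{eq:upper} applies to both problems, and the second problem contains the first. For even $r$, the lower bound is Theorem \ref{th:even}. Now fix $r_0$. For odd $r>r_0$, use $\m^+(d,r)\ge\m^+(d,r-1)$, which adds a relative error of at most $1/r_0$. For the finitely many odd $r\le r_0$, use Theorem \ref{th:odd}. Then let $r_0\to\infty$.
\end{proof}

\section{When the Dimension Count Is Exact}

Put $c=d-2r$, so that $4r(d-r)=d^2-c^2$. The inequality $\m(d,r)<4r(d-r)$ holds if and only if there is a space of real $d\times d$ matrices of dimension $c^2+1$ whose nonzero members all have corank less than $c$. We first find a continuous family of such matrices and then make it linear.

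\begin{lem}\label{lem:top}
Let $d>c\ge2$, and suppose that $\delta(d,d;d-c)$ is even. Then there is a continuous odd map from the sphere $S^{c^2}$ to the set $\Omega$ of real $d\times d$ matrices of corank less than $c$.
\end{lem}

\begin{proof}
The matrices of corank exactly $c$ form a connected manifold of codimension $c^2$. Those of larger corank have codimension at least $(c+1)^2$. By general position, $\Omega$ is $(c^2-2)$-connected. By the Hurewicz and Thom isomorphisms, the group $\pi=\pi_{c^2-1}(\Omega)$ is $\Z$ or $\Z/2$, and it is generated by a small normal sphere.

An odd map $S^{c^2}\to\Omega$ is a section of a bundle over $\RP^{c^2}$ with fibre $\Omega$. The only obstruction is a class $o\in H^{c^2}(\RP^{c^2};\pi)$, with local coefficients. This class is restricted from $\RP^\infty$, so $2o=0$. The group containing it is $\Z$ or $\Z/2$, by Poincar\'e duality. In the first case $o=0$.

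In the second case, $o$ is the parity of the number of points of $\RP^{c^2}$ at which a generic odd map to $\R^{d\times d}$ has corank $c$. Use a generic linear map. Over $\C$ it has $\delta(d,d;d-c)$ such points, all simple, and the nonreal ones come in conjugate pairs. So again $o=0$.
\end{proof}

The next lemma adapts the linearization trick of Higman \cite{Higman} and Atiyah--Bott \cite{AB}. Given $\ell$, the Radon--Hurwitz construction \cite{Shapiro} provides a power of two $m$ and real $m\times m$ matrices $\gamma_1,\dots,\gamma_\ell$ such that $\gamma(x)=\sum_ix_i\gamma_i$ satisfies $\gamma(x)^T\gamma(x)=|x|^2I$.

\begin{lem}\label{lem:lin}
Let $d_1>c$, and let $f$ be a continuous odd map from $S^{\ell-1}$ to the real $d_1\times d_1$ matrices of corank less than $c$. Then for all large $d\equiv d_1\pmod m$, there is an $\ell$-dimensional space of real $d\times d$ matrices whose nonzero members have corank less than $c$.
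\end{lem}

\begin{proof}
The corank condition is open, so we may assume that $f$ is an odd polynomial. We claim that on the sphere
\begin{equation}\label{eq:schur}
 f(x)=A(x)-B(x)D(x)^{-1}C(x),
\end{equation}
where $A,B,C,D$ are linear in $x$, the size of $D$ is a multiple of $m$, and $D(x)$ is invertible for $x\ne0$.

Functions of this form are closed under sums, by taking $D$ block diagonal. They are also closed under multiplication by constant matrices. So it suffices to treat a scalar monomial $x_{i_0}x_{i_1}\cdots x_{i_{2j}}$ with $j\ge1$. Fix a unit vector $e\in\R^m$. For $|x|=1$ we have
\[
 e^T\gamma(x)^{-1}\gamma_ie=\langle\gamma(x)e,\gamma_ie\rangle=x_i .
\]
Let $D$ be block upper bidiagonal, with $j$ diagonal blocks $\gamma(x)$ and superdiagonal blocks $-x_{i_{2t}}\gamma_{i_{2t-1}}ee^T$ for $1\le t<j$. Let $B$ have first block $-x_{i_0}e^T$, and let $C$ have last block $x_{i_{2j}}\gamma_{i_{2j-1}}e$. All other blocks of $B$ and $C$ are zero, and $A=0$. Then $-BD^{-1}C$ is the required monomial, which proves \eqref{eq:schur}.

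For $|x|=1$, the linear matrix
\[
 \begin{pmatrix}A(x)&B(x)\\ C(x)&D(x)\end{pmatrix}
\]
has the same corank as its Schur complement $f(x)$. In particular it is nonzero, so these matrices form a space of dimension $\ell$. Adding further diagonal blocks $\gamma(x)$ increases the size by any multiple of $m$ without changing the corank.
\end{proof}

\begin{theo}\label{th:parity}
For every $c\ge0$ there is a number $d_0(c)$ with the following property. If $d=2r+c\ge d_0(c)$, then
\[
 \m(d,r)=4r(d-r)\quad\Longleftrightarrow\quad
 \delta(d,d;2r)=\prod_{i,j=1}^{c}\frac{2r+i+j-1}{i+j-1}\ \text{ is odd}.
\]
\end{theo}

\begin{proof}
If the degree is odd, equality follows from the odd degree theorem. The degree is always odd for $c=0$ and for $c=1$. So let $c\ge2$.

For fixed $c$, the degree $\delta(d,d;d-c)$ is an integer-valued polynomial in $d$. Its parity is therefore periodic, and the period is a power of two. Let $m$ be as above for $\ell=c^2+1$, and let $M$ be a common multiple of $m$ and this period.

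In each residue class modulo $M$ on which the degree is even, choose a representative $d_1>c$. Lemmas \ref{lem:top} and \ref{lem:lin} give, for all large $d$ in that class, a space of dimension $c^2+1$ whose nonzero members have rank greater than $d-c$. Any measurement map with this kernel shows that $\m(d,r)\le d^2-c^2-1$. There are only finitely many classes, so $d_0(c)$ exists.
\end{proof}

\noindent{\bf Remark.} For every $c\ge2$, the degree is even on an arithmetic progression. Indeed, one factor in the numerator of the product is $2r+2$, and as $r$ varies the denominator is fixed. Choosing $2r+2$ divisible by a high power of two makes the degree even. For $c=3$, the degree is even exactly when $d\equiv\pm1\pmod 8$. So for all large $d$ in these two classes there is a ten-dimensional space of real $d\times d$ matrices whose nonzero members have corank at most two, although the dimension count allows only nine. Our proof gives no explicit value of $d_0(c)$.

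\end{document}
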